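# A short proof of Zhang's compactness theorem for four-dimensional Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved smooth compactness for noncollapsed four-dimensional Ricci shrinkers that embed in closed manifolds with no second homology. We give a short proof. It uses no index theorem, no eta invariants, no classification of spherical space forms, and no Cheeger–Colding–Naber theory. The main point is that the self-dual energy of a Ricci-flat bubble would be an integer in $[0,1)$.

## 1. Introduction

A *shrinker* is a complete connected Riemannian four-manifold $(M,g)$ with a function $f$ such that
$$\mathrm{Ric}+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .$$
We base it at a minimum point $p$ of $f$.

A metric is *strongly $\kappa$-noncollapsed* if $\operatorname{Vol}B(x,t)\ge\kappa t^4$ whenever $R<t^{-2}$ on $B(x,t)$.

A four-manifold has *property (H)* if each relatively compact open subset embeds in a closed orientable four-manifold $N$ with $H_2(N)=0$. The manifold $N$ may depend on the subset. Homology has integer coefficients unless indicated.

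Let $\mathcal M(\kappa)$ be the class of noncompact, nonflat, strongly $\kappa$-noncollapsed shrinkers with property (H).

**Theorem 1** (Zhang [Z1, Z2]). *Every sequence in $\mathcal M(\kappa)$ has a subsequence that converges in the smooth pointed Cheeger–Gromov sense to an element of $\mathcal M(\kappa)$.*

Two points about the statement need comment.

* The preprint [Z1] asks that all of $M$ embed in $N$. Its proof does not verify this for the limit, since convergence gives only (H). The journal version [Z2] asks only that bounded open subsets embed, as we do. Theorem 1 thus contains the compactness result proved in [Z1], under a weaker hypothesis. A limit that is the interior of a compact manifold is diffeomorphic to a relatively compact open subset of itself, so it embeds as a whole. We do not claim this for other limits.
* Orientability of $N$ is implicit in [Z1, §6], where integral Poincaré duality is applied to $N$. Section 5 weakens this assumption and shows why some such convention is needed.

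### Previous proofs

Zhang's proof has three parts.

1. Derivative estimates, a local Sobolev inequality and Moser iteration show that a failure of compactness produces a Ricci-flat blow-up limit.
2. The codimension-four theory of Cheeger and Naber [CN] shows that this limit is asymptotically locally Euclidean (ALE).
3. A nonflat Ricci-flat ALE space cannot embed in $N$. This is due to Anderson [A2, Corollary 5.8]. The proof in [Z1], due to Bamler, goes through the five families of spherical space forms. It excludes the surviving groups using the Atiyah–Patodi–Singer theorem and the values of their eta invariants.

The orbifold compactness theorem of Haslhofer and Müller [HM] also rests on [CN]. The recent treatment of part 3 for domains in $B^4$ in [L, Theorem 6.1] again uses restrictions on embedded space forms and the ALE signature formula. Ozuch [O], refining Cheeger–Tian [CT], has recently bounded the energy of Ricci-flat four-manifolds by their topology, with no volume assumption.

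### What is new

The main contribution is a new proof of part 3, given in Section 2. The group at infinity acts trivially on self-dual forms, so the bundle $\Lambda^+$ extends over $N$. This makes $\frac1{8\pi^2}\int|W^+|^2$ an integer, while Gauss–Bonnet makes it less than $1$. Hence $W^+=0$, and one integration by parts gives flatness.

Part 2 is replaced by a one-page argument in Section 3. Its method is that of [CT] and [O], and its conclusion is a special case of Ozuch's estimate. In our noncollapsed setting, a conformal change and a ball count replace their localized chopping and maximal function estimates. A reader willing to quote [CN], as Zhang does, can skip Section 3.

Part 1 needs no integral estimate, because the potential becomes constant in the blow-up (Section 4).

### Results quoted

Besides textbook geometry, topology and elliptic theory, we use the following. None involves the hypothesis (H).

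**(A)** Every shrinker has $R\ge0$ [C]. There is $\varepsilon_0>0$ such that every nonflat shrinker satisfies $\int e^{-f}\le(1-\varepsilon_0)(4\pi)^2$ [Y]. Zhang uses both facts too.

**(B)** [A1, BKN] Let $X^4$ be complete, connected and Ricci-flat, with $\operatorname{Vol}B(x,t)\ge\kappa t^4$ for all $x,t$.

* There is $\varepsilon=\varepsilon(\kappa)>0$ such that $\int_{B(x,2t)}|\mathrm{Rm}|^2\le\varepsilon$ implies $|\mathrm{Rm}|\le t^{-2}$ on $B(x,t)$.
* If $\int_X|\mathrm{Rm}|^2<\infty$, then $X$ is *ALE*. This means that the complement of a compact set is identified with $\{r>r_0\}\subset\mathbb R^4/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$, and that $\partial^j(g-g_{\rm Eucl})=O(r^{-4-j})$ for all $j$.

**(C)** [CG] Let $X^4$ be complete with $|\sec|\le1$, let $K\subset X$ be compact, and let $K_1$ be its closed $1$-neighbourhood. There is a compact smooth domain $\Omega$ with $K\subset\Omega\subset K_1$ such that
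$$|\mathrm{II}_{\partial\Omega}|\le C,\qquad \operatorname{Vol}(\partial\Omega)\le C\operatorname{Vol}(K_1\setminus K),$$
where $C$ is universal.

**(D)** [T] A complete connected manifold carrying a function with $\nabla^2u=cg$, for a constant $c>0$, is Euclidean space.

## 2. Ricci-flat ALE spaces with property (H) are flat

**Proposition 2.** *A Ricci-flat ALE four-manifold $X$ with property (H) is flat.*

*Proof.* Suppose $X$ is not flat. Let $Z=X\setminus\{r>r_1\}$ with $r_1$ large, and let $Y=\partial Z=S^3/\Gamma$. Then $Z$ is a deformation retract of $X$. Embed $Z$ in a connected $N$ as in (H), and put $V=N\setminus\operatorname{int}Z$.

Since $H^2(N)\cong H_2(N)=0$, the universal coefficient theorem shows that
$$H_1(N)\text{ is torsion-free},\qquad H^2(N;\mathbb Z_2)=0.\tag{1}$$

**Step 1: $b_2(Z)=0$, $\chi(Z)=1$, and $\Gamma^{\rm ab}\cong A\oplus A$ for some group $A$.** This step is classical; compare [H] and [Z1, §6].

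The map $\pi_1(Y)\to\pi_1(Z)$ is onto. Otherwise the universal cover of $X$ would have at least two ends. By the splitting theorem it would be the product of a line and a Ricci-flat three-manifold, hence flat. It follows that $A:=H_1(Z)$ is finite and that $b_3(Z)=b_1(Z,Y)=0$.

Since $H_2(Y)=H_2(N)=0$, the Mayer–Vietoris sequence gives $H_2(Z)=0$. Hence $\chi(Z)=1$. It also gives an exact sequence
$$0\to H_1(Y)\to A\oplus H_1(V)\to H_1(N).$$
By (1), this identifies the finite group $H_1(Y)=\Gamma^{\rm ab}$ with $A\oplus T$, where $T$ is the torsion subgroup of $H_1(V)$. Finally, the sequence of the pair $(Z,Y)$ and Lefschetz duality give
$$T\cong\ker\big(H_1(Y)\to A\big)\cong H_2(Z,Y)\cong H^2(Z)\cong\operatorname{Ext}(A,\mathbb Z)\cong A .$$

**Step 2: $\Gamma$ acts trivially on one of $\Lambda^\pm\mathbb R^4$.**

No element of $\Gamma\setminus\{1\}$ has eigenvalue $1$. So the only possible involution in $\Gamma$ is $-1$. Also, each abelian subgroup acts faithfully on a common complex eigenline and is therefore cyclic. A group of prime power order whose abelian subgroups are cyclic is cyclic or generalized quaternion [W, Theorem 5.3.2].

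For each prime $\ell$, a Sylow $\ell$-subgroup of $\Gamma$ surjects onto the $\ell$-part $A_\ell\oplus A_\ell$ of $\Gamma^{\rm ab}$. If the Sylow subgroup is cyclic, this forces $A_\ell=0$. In particular $\Gamma^{\rm ab}$ is a $2$-group.

Let $P$ be a Sylow $2$-subgroup, and let $G_\pm\subset SO(3)$ be the images of $\Gamma$ acting on $\Lambda^\pm\mathbb R^4$.

If $P$ is cyclic, then $\Gamma$ is perfect. So $G_+$ is perfect and has a cyclic Sylow $2$-subgroup. The only nontrivial perfect finite subgroup of $SO(3)$ is the icosahedral group, which contains $\mathbb Z_2^2$. Hence $G_+=1$.

Otherwise $P$ is generated by two noncommuting elements of order $4$. Each has square $-1$, so it is left or right multiplication by a unit imaginary quaternion. Left and right multiplications commute, so both elements are of the same kind. Thus $P$ acts trivially on one of $\Lambda^\pm\mathbb R^4$. The corresponding $G_\pm\subset SO(3)$ has odd order and is therefore cyclic. It is then a quotient of the $2$-group $\Gamma^{\rm ab}$, so it is trivial.

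From now on, orient $X$ and $N$ compatibly so that $\Gamma$ acts trivially on $\Lambda^+\mathbb R^4$.

**Step 3: $W^+=0$.**

Apply the Chern–Gauss–Bonnet formula to $X\setminus\{r>\rho\}$ and let $\rho\to\infty$. The boundary term tends to its value $1/|\Gamma|$ on the flat cone. By Step 1,
$$\frac1{8\pi^2}\int_X\big(|W^+|^2+|W^-|^2\big)=1-\frac1{|\Gamma|}<1.\tag{2}$$

By Step 2, the constant self-dual forms on $\mathbb R^4$ descend to the end of $X$. Project a basis of them to $\Lambda^+X$ and orthonormalize. This gives a frame of $\Lambda^+X$ on the end whose connection matrix $\theta$ satisfies
$$|\theta|=O(r^{-5}),\qquad |d\theta|=O(r^{-6}).$$
Use this frame to glue $\Lambda^+X|_Z$ to $V\times\mathbb R^3$. The result is an $SO(3)$-bundle $E$ over $N$.

On a Ricci-flat four-manifold, the Pontryagin form of $\Lambda^+$ is $\frac1{2\pi^2}|W^+|^2\,d\mathrm{vol}$. This is the familiar integrand for $2\chi+3\tau$. Cut $\theta$ off to zero across $\{\rho\le r\le2\rho\}$, and identify $X\setminus\{r>3\rho\}$ radially with $Z$. We obtain a connection on $E$ that is trivial over $V$. The cutoff region contributes $O(\rho^{-8})$ to its Chern–Weil integral. Letting $\rho\to\infty$ gives
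$$p_1(E)[N]=\frac1{2\pi^2}\int_X|W^+|^2 .\tag{3}$$

By (1), $w_2(E)=0$. So $E$ is the adjoint bundle of an $SU(2)$-bundle, and $p_1(E)=-4c_2$ is divisible by $4$. By (3), $\frac1{8\pi^2}\int_X|W^+|^2$ is a nonnegative integer. By (2), it is zero.

**Step 4: $\Lambda^+X$ has a parallel frame.**

The bundle $\Lambda^+X$ is flat, since $W^+=0$ and $\mathrm{Ric}=0$. By Step 1, every loop in $X$ is freely homotopic to a loop in $Y$. Dilate that loop into $\{r=\rho\}$. Its length is then $O(\rho)$, so its holonomy is $I+O(\rho^{-4})$. By flatness, the conjugacy class of this holonomy in $SO(3)$ does not depend on $\rho$. The holonomy is therefore trivial.

**Step 5: $X$ is flat.**

On the end, $\Delta r^2=8+O(r^{-4})$. On an ALE four-manifold, the Laplacian is an isomorphism from the weighted Hölder space of functions decaying like $r^{-1}$ to that of functions decaying like $r^{-3}$ [J, §8.3]. So there is a smooth function $u$ on $X$ with
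$$\Delta u=8,\qquad \nabla^j(u-r^2)=O(r^{-1-j}).$$
The tensor $h=\nabla^2u-2g$, also used by Biquard and Hein [BH], is trace-free and $O(r^{-3})$.

For a parallel self-dual form $\omega$, consider the closed form
$$\beta=d(\iota_{\nabla u}\omega)-4\omega=\omega(h\,\cdot,\cdot)+\omega(\cdot,h\,\cdot).$$
At any point, take an oriented orthonormal eigenbasis of $h$, with eigenvalues $h_i$. Since $\sum h_i=0$, the map $\omega\mapsto\beta$ acts by
$$e^{1i}+e^{jk}\longmapsto(h_1+h_i)(e^{1i}-e^{jk})\tag{4}$$
for each cyclic permutation $(i,j,k)$ of $(2,3,4)$. Thus $\beta$ is anti-self-dual.

Since $b_2(X)=0$, we can write $\beta=d\alpha$. On the end, integrating $\beta=O(r^{-3})$ radially from infinity gives another primitive $\alpha_0=O(r^{-2})$. The form $\alpha-\alpha_0$ is closed, so $(\alpha-\alpha_0)\wedge\beta$ is exact. By Stokes' theorem,
$$\int_{X\setminus\{r>\rho\}}|\beta|^2=-\int_{\{r=\rho\}}\alpha\wedge\beta=-\int_{\{r=\rho\}}\alpha_0\wedge\beta=O(\rho^{-2}).$$
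Hence $\beta=0$.

By Step 4, the parallel forms $\omega$ span $\Lambda^+$ at every point. So (4) gives $h_1+h_i=0$ for $i=2,3,4$. Since $h$ is trace-free, $h=0$. By (D), $X$ is flat, a contradiction. ∎

## 3. Finite energy

**Proposition 3.** *Let $(X^4,g)$ be complete, connected and Ricci-flat, with bounded curvature and property (H). Suppose $\operatorname{Vol}B(x,t)\ge\kappa t^4$ for all $x,t$. Then $\int_X|\mathrm{Rm}|^2<\infty$.*

*Proof.* Positive constants $c,C$ depend only on $\kappa$. Fix $o\in X$, and write $B_t=B(o,t)$ and $\mathcal E(t)=\int_{B_t}|\mathrm{Rm}|^2$. Given $L>0$, define the truncated curvature radius
$$s(x)=\sup\{t\in(0,L]:\ |\mathrm{Rm}|\le t^{-2}\text{ on }B(x,t)\}.$$
It is positive and $1$-Lipschitz. By the Cheeger–Gromov–Taylor estimate, $\operatorname{inj}(x)\ge c\,s(x)$.

**Step 1: choice of a domain.**

We first smooth $s$ by Whitney's construction. For a small $\eta=\eta(\kappa)$, cover $X$ by balls $B(x_i,\eta s(x_i))$ whose doubles have bounded overlap. Take standard radial cutoffs $\psi_i$ equal to $1$ on these balls and supported in their doubles. A small multiple $\lambda$ of $\sum_i s(x_i)\psi_i$ satisfies
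$$c\,s\le\lambda\le s/2,\qquad|\nabla\lambda|+\lambda|\nabla^2\lambda|\le C.$$
The metric $\hat g=\lambda^{-2}g$ is therefore complete, has bounded curvature, and has injectivity radius at least $c$. Taking the multiple small enough, we may assume $|\sec_{\hat g}|\le1$.

For $\rho\in[L,2L]$, let $U_\rho$ be the set of points outside $\overline{B_\rho}$ within $\hat g$-distance $1$ of it. Since $\lambda<s(x)$ on $B(x,s(x))$, every $x\in U_\rho$ satisfies $\rho<d(o,x)\le\rho+s(x)$. By Fubini's theorem,
$$\int_L^{2L}\operatorname{Vol}_{\hat g}(U_\rho)\,d\rho\le\int_{B_{3L}}s\,\lambda^{-4}\le C\int_{B_{3L}}s^{-3}.$$
Choose $\rho$ for which $\operatorname{Vol}_{\hat g}(U_\rho)$ is at most its mean, and apply (C) to $\overline{B_\rho}$ in $(X,\hat g)$. We get a compact domain $\Omega\supset B_L$ whose boundary $\Sigma$ satisfies
$$|\mathrm{II}_{\hat g}|\le C,\qquad m:=\operatorname{Vol}_{\hat g}(\Sigma)\le\frac CL\int_{B_{3L}}s^{-3}.\tag{5}$$

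**Step 2: $\mathcal E(L)\le Cm$.**

By the Gauss equation, $(\Sigma,\hat g)$ has curvature bounded by $C$. It has no closed geodesic shorter than $c$, since that would be a short closed curve of bounded geodesic curvature in $(X,\hat g)$. By Klingenberg's lemma, its injectivity radius is at least $c$. Hence $\Sigma$ is covered by at most $Cm$ convex balls, each meeting at most $C$ others. The nerve of this cover shows that all Betti numbers of $\Sigma$ are at most $Cm$.

Embed $\Omega$ in $N$ as in (H). Since $H_2(N)=0$, the Mayer–Vietoris sequence shows that $H_2(\Sigma)\to H_2(\Omega)$ is onto. Every component of $\Omega$ meets $\Sigma$, so
$$\chi(\Omega)\le b_0(\Omega)+b_2(\Omega)\le b_0(\Sigma)+b_2(\Sigma)\le Cm .$$

In the metric $g$ we have $|\mathrm{Rm}|\le\lambda^{-2}$ and $|\mathrm{II}|\le C\lambda^{-1}$ on $\Sigma$, and $\int_\Sigma\lambda^{-3}=m$. The Chern–Gauss–Bonnet formula for the Ricci-flat metric $g$ now gives
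$$\mathcal E(L)\le\int_\Omega|\mathrm{Rm}|^2\le32\pi^2\chi(\Omega)+C\int_\Sigma\big(|\mathrm{Rm}||\mathrm{II}|+|\mathrm{II}|^3\big)\le Cm.\tag{6}$$

**Step 3: iteration.**

Let $t\le L$. If $s(x)<t$, then $\int_{B(x,2t)}|\mathrm{Rm}|^2>\varepsilon$ by (B). So a maximal $4t$-separated subset of $\{s<t\}\cap B_{3L}$ has at most $\mathcal E(5L)/\varepsilon$ points. By Bishop's inequality,
$$\operatorname{Vol}\big(\{s<t\}\cap B_{3L}\big)\le Ct^4\,\mathcal E(5L).$$

Fix $\delta\in(0,1)$. Use this bound on the sets $\{t/2\le s<t\}$ for $t=2^{-j}\delta L$, $j\ge0$. On $\{s\ge\delta L\}$ use $\operatorname{Vol}B_{3L}\le CL^4$. Together with (5) and (6), this gives
$$\mathcal E(L)\le\frac CL\int_{B_{3L}}s^{-3}\le C\delta^{-3}+C\delta\,\mathcal E(5L).$$
Choosing $\delta$ small, we get $\mathcal E(L)\le C_1+5^{-5}\mathcal E(5L)$ for all $L>0$, with $C_1=C_1(\kappa)$. By iteration,
$$\mathcal E(L)\le2C_1+5^{-5j}\mathcal E(5^jL).$$
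The curvature is bounded, so $\mathcal E(t)=O(t^4)$, and the last term tends to $0$ as $j\to\infty$. Thus $\mathcal E(L)\le2C_1$ for every $L$. ∎

## 4. Proof of Theorem 1

We use Cheeger–Gromov compactness in the following standard form.

**Lemma 4.** *Let $(M_k^4,g_k,x_k)$ be complete, connected and strongly $\kappa$-noncollapsed, with property (H). Suppose that $\mathrm{Ric}+\nabla^2f_k=\mu_kg_k$ for a bounded sequence of constants $\mu_k$, and that for each $t$,
$$\limsup_{k\to\infty}\ \sup_{B(x_k,t)}\big(|\mathrm{Rm}|+|\nabla f_k|\big)<\infty .$$
Then a subsequence of $(M_k,g_k,f_k-f_k(x_k),x_k)$ converges smoothly. The limit is complete and strongly $\kappa$-noncollapsed, and has property (H).*

*Proof.* We may assume $f_k(x_k)=0$. At bounded distance from $x_k$, noncollapsing and the curvature bound give a lower bound on the injectivity radius. So there are harmonic charts of uniform size in which $g=g_k$ is bounded in $C^{1,\alpha}$. The soliton equation bounds $f=f_k$ in $C^2$. In these charts,
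$$g^{ab}\partial_a\partial_bf=|\nabla f|^2-2\mu_kf+c_k,$$
$$g^{ab}\partial_a\partial_bg_{ij}=2\nabla_i\nabla_jf-2\mu_kg_{ij}+Q_{ij}(g,\partial g).$$
The first equation is Hamilton's identity, and evaluation at $x_k$ shows that the constants $c_k$ are bounded. Schauder estimates, applied alternately to the two equations, bound all derivatives of $f$ and $g$. This gives smooth subconvergence to a complete limit.

Each relatively compact open subset of the limit embeds in $M_k$ for large $k$, with relatively compact image. So the limit has property (H).

Suppose $R<t^{-2}$ on a ball $B(x,t)$ of the limit, and let $t'<t$. For large $k$ we have $R<(t')^{-2}$ on the corresponding ball of radius $t'$ in $M_k$. Hence $\operatorname{Vol}B(x,t)\ge\kappa(t')^4$. Now let $t'\to t$. ∎

*Proof of Theorem 1.* Let $(M_k,g_k,f_k,p_k)\in\mathcal M(\kappa)$. At the minimum point, $f_k=R=2-\Delta f_k\le2$. By (A), $|\nabla f_k|^2\le f_k$ everywhere. Integrating along geodesics gives
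$$|\nabla f_k|\le\sqrt{f_k}\le\sqrt2+\tfrac12d(p_k,\cdot).\tag{7}$$

*The curvature is bounded at bounded distance.* Suppose instead that $\sup_{B(p_k,t)}|\mathrm{Rm}|\to\infty$ for some $t$, along a subsequence. Put $\sigma_k=t+1-d(p_k,\cdot)$. Let $x_k$ maximize $\sigma_k^2|\mathrm{Rm}|$ on $\overline{B(p_k,t+1)}$, and put $q_k=|\mathrm{Rm}|(x_k)$. Then
$$q_k\to\infty,\qquad\sigma_k(x_k)^2q_k\to\infty,\qquad|\mathrm{Rm}|\le4q_k\ \text{ on }B\big(x_k,\sigma_k(x_k)/2\big).$$

In the metrics $q_kg_k$, the radii of these balls tend to infinity. On them $|\mathrm{Rm}|\le4$, and $|\nabla f_k|\to0$ uniformly by (7). The soliton constants $\mu_k=1/(2q_k)$ also tend to $0$. Lemma 4 gives a smooth limit $X$ whose potential and soliton constant both vanish. So $X$ is Ricci-flat.

The limit has bounded curvature and property (H). Since $R=0$, strong noncollapsing says that every ball of radius $r$ has volume at least $\kappa r^4$. By Proposition 3 and (B), $X$ is ALE. By Proposition 2, it is flat. But $|\mathrm{Rm}|=1$ at its base point, a contradiction.

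*The limit lies in $\mathcal M(\kappa)$.* Lemma 4 now applies to the original sequence. Since $f_k(p_k)\in[0,2]$, a subsequence converges smoothly to a shrinker $(M,g,f,p)$, and $p$ is a minimum point of $f$. The limit is strongly $\kappa$-noncollapsed and has property (H). It is noncompact, since a compact limit would be diffeomorphic to $M_k$ for large $k$.

By (A) and convergence on compact sets,
$$\int_Me^{-f}\le\liminf_{k\to\infty}\int_{M_k}e^{-f_k}\le(1-\varepsilon_0)(4\pi)^2 .$$
By (D), a flat shrinker is $\mathbb R^4$ with $f=|x|^2/4$, for which $\int e^{-f}=(4\pi)^2$. So the limit is not flat. ∎

## 5. Nonorientable ambient manifolds

Theorem 1 remains true if, in (H), orientability of $N$ is replaced by the weaker condition that $H_1(N)$ is torsion-free. This covers every closed $N$ whose second homology vanishes over every field.

In that case (1) still holds, and Sections 3 and 4 do not use an orientation. The core $Z$ is orientable because $\pi_1(Y)\to\pi_1(Z)$ is onto. Only the divisibility by $4$ in Step 3 of Section 2 needs a different argument.

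Let $D\subset V$ be a small open ball. The bundle $E$ lifts to $SU(2)$, and $N\setminus D$ is homotopy equivalent to a $3$-complex. So $E$ is trivial over $N\setminus D$. Comparing this trivialization with the given one over $V$ yields a map $\gamma:V\setminus D\to SO(3)$. By the Chern–Simons formula, the right side of (3) equals $\pm2\deg(\gamma|_Y)$. The mod $2$ degree is a bordism invariant, and every map $S^3\to SO(3)$ has even degree. Hence
$$\deg(\gamma|_Y)\equiv\deg(\gamma|_{\partial D})\equiv0\pmod 2,$$
as required.

Proposition 2, like Theorem 6.1 of [Z1], would be false for arbitrary nonorientable $N$ with $H_2(N;\mathbb Z)=0$. The manifold $T^*\mathbb{RP}^2$ carries a nonflat Ricci-flat ALE metric, as a free $\mathbb Z_2$-quotient of the Eguchi–Hanson space. Its core has boundary $L(4,1)$. Glue in the mapping cylinder of the double cover $L(4,1)\to L(8,1)$. Both pieces have $H_2=0$, and $H_1(L(4,1))\to H_1(L(8,1))$ is injective. By Mayer–Vietoris, the resulting closed manifold has $H_2=0$.
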